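\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\lmax}{\lambda_{\max}}
\let\leq\leqslant
\let\geq\geqslant

\title{Effective and explicit counterexamples to the odd Hadwiger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the odd Hadwiger conjecture is false for every $t\geq 10^9$, and we give a numerical threshold beyond which it is false by a factor of $\frac32-\delta$. We also construct counterexamples with factor $\frac32-o(1)$ by an explicit formula, using neither randomness nor search. Both results strengthen a theorem of K\"uhn, Sauermann, Steiner and Wigderson.
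\end{abstract}
\maketitle

\section{Introduction}

In 1943, Hadwiger \cite{Had} conjectured that every graph of chromatic number at least $t$ has $K_t$ as a minor. Fifty years later, Gerards and Seymour (see \cite[Section 6.5]{JT}) proposed a version which also controls the parities of cycles. A graph $G$ \emph{has $K_t$ as an odd minor} if it contains $t$ vertex-disjoint trees whose vertices can be colored black and white so that
\begin{itemize}
\item the two ends of each tree edge have different colors, and
\item any two of the trees are joined by an edge of $G$ whose ends have the same color.
\end{itemize}

\begin{conjecture}[Odd Hadwiger conjecture]\label{conj:odd}
Every graph $G$ with $\chi(G)\geq t$ has $K_t$ as an odd minor.
\end{conjecture}

This holds for $t\leq4$ by a theorem of Catlin \cite{Cat}, and Guenin has announced a proof for $t=5$ (see \cite{KSSW}). K\"uhn, Sauermann, Steiner and Wigderson \cite[Theorem 1.3]{KSSW} disproved it for large $t$. For each $\delta>0$ and all sufficiently large $t$, they found a graph $G$ with independence number $\alpha(G)\leq2$ and $\chi(G)\geq(\frac32-\delta)t$ which does not have $K_t$ as an odd minor. Since then, Illingworth and Steiner \cite{IS} have presented a counterexample to the dominating Hadwiger conjecture, and OpenAI \cite{OAI} has disproved Hadwiger's conjecture itself. Ryan modified the latter construction to reach the factor $\frac32-\delta$ for ordinary minors (see \cite[Section 1]{Wood}).

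The constant $\frac32$ is optimal when $\alpha(G)\leq 2$ \cite[Proposition 1.5]{KSSW}. Wood \cite[Conjecture E and Theorem 5]{Wood} conjectures that it is optimal for all graphs, and, adapting an argument of Norin, proves that it cannot be replaced by anything larger than $3$.

These results leave two basic questions unanswered. For which $t$ is Conjecture \ref{conj:odd} false? And can a counterexample be written down? As far as we know, all previous counterexamples are random, and none comes with a numerical value of $t$. The proof in \cite{KSSW}, which was not optimized for this purpose, needs more than $\exp(10^{12})$ vertices as written (see the proof of Lemma 4.4 there). Our first result settles the conjecture for all $t$ from one billion onwards.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every integer $t\geq10^9$, there is a graph $G$ with $\alpha(G)\leq2$ and $\chi(G)\geq t$ which does not have $K_t$ as an odd minor.
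\item For every $0<\delta\leq\frac12$ and every integer $t\geq10^{15}\delta^{-4}$, there is such a graph with $\chi(G)\geq(\frac32-\delta)t$.
\end{enumerate}
\end{theorem}

The graphs in Theorem \ref{thm:main} are still random. Our second result answers the other question, with a different construction and a short deterministic proof.

\begin{theorem}\label{thm:explicit}
For $m\geq6$, let $G_m$ be the graph defined explicitly in Section \ref{sec:explicit}, and let $n$ be its number of vertices. Then $\alpha(G_m)\leq2$, and $G_m$ does not have $K_t$ as an odd minor for any $t\geq(\frac13+2^{3-m})n$.
\end{theorem}

Since $\chi(G_m)\geq n/2$, already $G_6$ violates Conjecture \ref{conj:odd}, and the factor by which $G_m$ violates it tends to $\frac32$. We stress that neither theorem improves the constant $\frac32$, and that both concern odd minors only.

\section{Heuristics: triangle-free graphs that do not pack}

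This section describes the ideas and their sources. It is not used in the proofs.

As in \cite{KSSW}, we take $G$ to be the complement of a triangle-free graph $H$, and the main task is to exclude many trees with two vertices. Such trees give a bijection between two large vertex sets which sends no edge of $H$ to an edge of $H$. In other words, two large induced subgraphs of $H$ pack. We have two ways to prevent this.

The first uses eigenvalues. If $H$ is regular with density $p$, adjacency matrix $A$ and small second eigenvalue, then $pJ-A$ is close to positive semidefinite, where $J$ is the all-ones matrix. So is the entrywise product of any two relabeled copies of it. This is the principle behind the Krein conditions for strongly regular graphs (see \cite{BvM}). A packing, however, makes the sum of the entries of such a product negative.

We apply this to the graph on $\F_q^4$ obtained by placing a random complete bipartite graph on each line whose direction lies in an ovoid. This is the graph used by Illingworth and Steiner \cite{IS}, and it belongs to a family of constructions which includes that of Conlon \cite{Con}. The eigenvalue argument shows roughly that a well-spread relation on $\F_q^4$ which sends no edge to an edge has at most $q^4$ pairs. That says nothing about a single bijection. It becomes useful once we keep only a random subset of the vertices, a device familiar from Ramsey theory \cite{MV}: few such relations should have a large matching inside the sample. To make this precise we reveal the pairs of a random packing one at a time and track the entropy of the next pair, as in correlation rounding \cite{RT}.

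The second way uses different scales. A blowup of a small graph cannot pack with a much larger expander, because the expander has an edge between the images of any two blown-up vertices. Blowups, and the deletion of edges whose ends have a common neighbor in another blowup, are central to \cite{HHKP,KSSW}. We arrange expanders of rapidly growing sizes along binary trees, which forces most vertices to be paired with a vertex at a nearby leaf. A Cartesian product with one more graph then rules out these local pairs.

\section{The constructions}

Let $H$ be a graph. Two ordered pairs $(u,v)$ and $(u',v')$ of vertices \emph{conflict} if $uu'$ and $vv'$ are both edges of $H$. Following \cite{KSSW}, an \emph{odd connected pairing of size $s$} in the complement $\overline H$ is a set of $s$ ordered pairs, with $2s$ distinct entries, no two of which conflict.

\subsection{The random construction}

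Let $q\geq512$ be a power of two, and let $\cO$ be an elliptic quadric in the projective space of $\F_q^4$. Thus $\cO$ consists of $q^2+1$ one-dimensional subspaces, any three of them are linearly independent, and each three-dimensional subspace contains either $1$ or $q+1$ of them (see \cite{Hir}). We call the elements of $\F_q^4$ \emph{points} and the translates of members of $\cO$ \emph{lines}. Two distinct points are \emph{collinear} if some line contains both. By linear independence, three pairwise collinear points lie on a single line. Set
\[
\Omega=\F_q^4\times\{-1,1\}^{\cO},\qquad k=2^{q^2+1},\qquad p=\frac{q-1}{2q^2}.
\]
The \emph{host graph} $H^*$ has vertex set $\Omega$. Vertices $(x,\sigma)$ and $(x',\sigma')$ are adjacent if $x\neq x'$ and some $o\in\cO$ satisfies $x-x'\in o$ and $\sigma_o\neq\sigma'_o$. A triangle would lie over one line and would need three different signs, so $H^*$ is triangle-free.

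A \emph{random sample of size $n$} is a set $X\subseteq\Omega$ obtained by choosing $n$ distinct points uniformly at random and giving each an independent uniformly random sign vector. The complement of $H^*[X]$ will prove the following theorem.

\begin{theorem}\label{thm:random}
Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q=512$, $n=2\cdot10^9$, $b=2\cdot10^7$ and $s=9.8\cdot10^8$;
\item $q\geq2^{14}$ is a power of two, $n=q^3$, $b=10q^2\log q$ and $s=\lceil80q^2\log^2q\rceil$.
\end{enumerate}
Then there is an $n$-vertex graph $G$ with $\alpha(G)\leq2$ and clique number at most $b$ which has no odd connected pairing of size $s$.
\end{theorem}

\subsection{The explicit construction}\label{sec:explicit}

The building blocks are Cayley graphs of BCH codes, of the kind used by Alon \cite{Alon}. For a power of two $Q\geq8$, let $F(Q)$ be the graph on $\F_Q^3$ in which two vertices are adjacent if their sum equals $(x,x^3,x^5)$ for some $x\neq0$.

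\begin{lemma}\label{lem:bch}
The graph $F(Q)$ is triangle-free. Each vertex has a common neighbor with at most $Q^2$ vertices, including itself. There is an edge between any two sets, not necessarily disjoint, of more than $5Q^{5/2}$ vertices each.
\end{lemma}

\begin{proof}
If $x+y+z=0$ with $x,y,z\neq0$, then $x^3+y^3+z^3=xyz\neq0$, so there is no triangle. The second claim holds because the degree is $Q-1$. The nontrivial eigenvalues are the sums $\sum_{x\neq0}(-1)^{\operatorname{Tr}(ax+bx^3+cx^5)}$ with $(a,b,c)\neq0$. By Weil's bound \cite[Theorem 5.38]{LN}, a complete character sum of a polynomial of odd degree $d$ has absolute value at most $(d-1)\sqrt Q$. So these eigenvalues have absolute value at most $4\sqrt Q+1\leq5(Q-1)/\sqrt Q$. The last claim now follows from the expander mixing lemma.
\end{proof}

Fix $m\geq6$. For $i\geq0$ put
\[
Q_i=2^{4m\cdot16^i},\qquad F_i=F(Q_i),\qquad V_i=V(F_i),
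\]
so that $|V_0|=2^{12m}$ and $Q_{i+1}=Q_i^{16}$. Let $L=13m$. For each $a\in V_0$ take a complete binary tree of depth $L$, whose nodes are the pairs $(a,\sigma)$ with $\sigma$ a binary word of length at most $L$. Number the non-leaf nodes of this forest $1,\dots,r$ in any order, and put $Z=V_1\times\dots\times V_r$.

The graph $H_m$ has vertex set $V_0\times\{0,1\}^L\times Z$. We say that the vertex $(a,\sigma,z)$ lies \emph{at} the leaf $(a,\sigma)$, and \emph{below} this leaf and each of its ancestors. Vertices $(a,\sigma,z)$ and $(a',\sigma',z')$ are adjacent if one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $\sigma=\sigma'$, and $aa'$ is an edge of $F_0$.
\item $a=a'$ and $\sigma\neq\sigma'$; the pair $z_iz'_i$ is an edge of $F_i$, where $i$ is the lowest common ancestor of the two leaves; and for each proper ancestor $j$ of $i$, the vertices $z_j,z'_j$ have no common neighbor in $F_j$.
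\end{enumerate}
Let $G_m=\overline{H_m}$.

If two edges of a triangle of $H_m$ are of the same kind, then so is the third. They cannot all be of kind (I), since $F_0$ is triangle-free. If they are all of kind (II), let $j$ be the lowest common ancestor of the three leaves. Two of the vertices lie below the same child of $j$. The $j$th coordinate of the third vertex is a common neighbor of their $j$th coordinates, contrary to (II). Hence $\alpha(G_m)\leq2$.

\begin{theorem}\label{thm:explicit-pairing}
Every odd connected pairing in $G_m$ has size at most $11\cdot2^{-m}|V(G_m)|$.
\end{theorem}

\subsection*{Organization and notation}
Section \ref{sec:lemmas} states two lemmas about the random construction. Section \ref{sec:main} proves all the theorems, assuming these lemmas. The lemmas are proved in Sections \ref{sec:host} and \ref{sec:sample}, and Section \ref{sec:end} lists what remains open. Logarithms are natural, $(n)_j=n(n-1)\cdots(n-j+1)$, $\Ent$ denotes Shannon entropy, and $\lmax$ denotes the largest eigenvalue.

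\section{Probabilistic lemmas}\label{sec:lemmas}

Call a set $X\subseteq\Omega$ \emph{$b$-dense} if its elements lie over distinct points and every function $g:X\to[0,1]$ satisfies
\begin{equation}\label{eq:dense}
\sum_{u,u'\in X}g(u)g(u')A(u,u')\geq p\,W(W-b),\qquad\text{where }W=\sum_{u\in X}g(u).
\end{equation}
Here $A$ is the adjacency matrix of $H^*$. Subsets of a $b$-dense set are $b$-dense, and an independent set of $H^*$ inside a $b$-dense set has at most $b$ elements.

\begin{lemma}\label{lem:dense}
In both cases of Theorem \ref{thm:random}, a random sample of size $n$ is $b$-dense with probability at least $\frac12$.
\end{lemma}

Let $\cP(s,b)$ be the set of sequences of $s$ ordered pairs of vertices of $H^*$ such that no two pairs conflict, and the $2s$ entries are distinct and form a $b$-dense set. Put
\[
M=q^4k^2,\qquad\Lambda=27+4\log(q/512),\qquad T=(\Lambda/p)^2.
\]
There are $q^4M$ ordered pairs in all. The next lemma, which is the core of the proof, says that a long sequence in $\cP(s,b)$ has only about $M$ choices per pair.

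\begin{lemma}\label{lem:count}
Suppose that $s\geq T$, $b>0$ and $\Lambda b/(s-T/2)\leq\beta\leq2$. Then
\[
|\cP(s,b)|\leq M^s\exp\Bigl(s\bigl(1.16+\beta+\beta^2/4\bigr)+T(\log\Lambda-1.6)\Bigr).
\]
\end{lemma}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Combinatorial lemmas}

We first sharpen the reduction from odd minors to pairings in \cite[Section 5.3]{KSSW}.

\begin{lemma}\label{lem:reduce}
Let $G$ be an $n$-vertex graph with clique number at most $b$ and no odd connected pairing of size $s$, where $s\leq n/2$. If $G$ has $K_t$ as an odd minor, then $3t<n+s+b$.
\end{lemma}

\begin{proof}
Suppose that $x$ of the trees have one vertex and $y$ have two. Counting vertices gives $3t\leq n+2x+y$. The one-vertex trees form a clique, so $x\leq b$. They all have the same color, say white.

Suppose that $x+y\geq s$, and select $s$ of these $x+y$ trees. Write each selected two-vertex tree as an ordered pair with its white vertex first. Complete each selected one-vertex tree to a pair by adding an unused second entry, which is possible as $2s\leq n$. Any two selected trees are joined by a monochromatic edge of $G$, and this edge joins their first entries or their second entries. So we have an odd connected pairing of size $s$, a contradiction. Hence $2x+y<s+b$.
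\end{proof}

The second lemma concerns the explicit construction. Two distinct nodes of the forest are \emph{incomparable} if neither is an ancestor of the other.

\begin{lemma}\label{lem:scales}
Let $P$ be an odd connected pairing in $G_m$, and let $\xi,\zeta$ be incomparable nodes. Then at most $2|Z|$ pairs $(u,v)\in P$ have $u$ below $\xi$ and $v$ below $\zeta$.
\end{lemma}

\begin{proof}
Suppose that there are more. The \emph{type} of such a pair is the ordered pair of leaves at which $u$ and $v$ lie. Call a type \emph{heavy} if at least $4^{-L}|Z|$ of the pairs have it. There are at most $4^L$ types, so more than $|Z|$ of the pairs have a heavy type. Only $|Z|$ vertices lie at each leaf, so the heavy types do not all have the same first leaf, nor all the same second leaf. Hence there are two heavy types which differ in both leaves.

Let $P_1$ and $P'_1$ be the sets of pairs of these two types. Let $i_1$ be the lowest common ancestor of the two first leaves, and $i_2$ that of the two second leaves. These nodes lie in the subtrees rooted at $\xi$ and $\zeta$, so they are incomparable. Write $z_j(u)$ for the coordinate of a vertex $u$ in $V_j$. By (II), pairs $(u,v)\in P_1$ and $(u',v')\in P'_1$ conflict if they meet the following \emph{$j$th requirement} for every $1\leq j\leq r$:
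\begin{itemize}
\item if $j=i_1$, then $z_j(u)z_j(u')$ is an edge of $F_j$;
\item if $j=i_2$, then $z_j(v)z_j(v')$ is an edge of $F_j$;
\item otherwise, $z_j(u),z_j(u')$ have no common neighbor in $F_j$, and neither do $z_j(v),z_j(v')$.
\end{itemize}

For $j=1,\dots,r+1$ we construct sets $P_j\subseteq P_1$ and $P'_j\subseteq P'_1$, each of size at least $6Q_j^{-1/2}|Z|$, such that every member of $P_j\times P'_j$ meets the first $j-1$ requirements. The case $j=r+1$ then gives a conflict, which is a contradiction. The case $j=1$ holds since $2^{-26m}\geq6\cdot2^{-32m}$.

Given $P_j$ and $P'_j$, write $Q=Q_j$. The first entries of the pairs in $P_j$ are distinct vertices at a single leaf. So each value of $z_j(u)$ occurs at most $|Z|/Q^3$ times in $P_j$. The same holds for $z_j(v)$, and for $P'_j$.

Suppose that $j=i_1$. Call a value of $z_j(u)$ \emph{popular} in $P_j$ if it occurs at least $Q^{-4}|Z|$ times. The other values account for at most $|Z|/Q$ pairs, so there are at least $(6Q^{-1/2}-Q^{-1})Q^3>5Q^{5/2}$ popular values. The same is true in $P'_j$. By Lemma \ref{lem:bch}, some value popular in $P_j$ is adjacent to some value popular in $P'_j$. Let $P_{j+1}$ and $P'_{j+1}$ consist of the pairs with these respective values. The case $j=i_2$ is symmetric.

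For any other $j$, let $P_{j+1}$ consist of the pairs in $P_j$ with the most frequent value of $(z_j(u),z_j(v))$. Then $|P_{j+1}|\geq Q^{-6}|P_j|$. By Lemma \ref{lem:bch}, at most $2Q^2\cdot|Z|/Q^3$ pairs in $P'_j$ fail the $j$th requirement against this value. Delete them to obtain $P'_{j+1}$.

In every case, both new sets have size at least $Q^{-7}|Z|\geq6Q^{-8}|Z|=6Q_{j+1}^{-1/2}|Z|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit-pairing}}

Let $n=|V_0|2^L|Z|$ be the number of vertices. We split the pairs $\bigl((a,\sigma,z),(a',\sigma',z')\bigr)$ of an odd connected pairing into three classes.

First consider the pairs with $a\neq a'$. Applying Lemma \ref{lem:scales} to each ordered pair of distinct roots, we see that there are at most $2|V_0|^2|Z|=2\cdot2^{-m}n$ of them.

Next suppose that $a=a'$ and that $\sigma,\sigma'$ differ in one of their first $L-m$ digits. Then the two vertices lie below different children of a node of depth less than $L-m$. There are fewer than $|V_0|2^{L-m}$ such nodes. By Lemma \ref{lem:scales}, applied to the two children in both orders, each accounts for at most $4|Z|$ pairs. This gives at most $4\cdot2^{-m}n$ pairs.

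In the remaining pairs $a=a'$, and there are $2^{L+m}$ possibilities for $(\sigma,\sigma')$. Fix one. If two pairs with these words had values of $a$ adjacent in $F_0$, they would conflict by (I). So the values of $a$ which occur form an independent set of $F_0$. By Lemma \ref{lem:bch} there are at most $5\cdot2^{-2m}|V_0|$ of them, and each occurs in at most $|Z|$ pairs. Summing over $(\sigma,\sigma')$ gives at most $5\cdot2^{-m}n$ pairs.

The three bounds add up to $11\cdot2^{-m}n$. \qed

\subsection{Proof of Theorem \ref{thm:random}}

Let $X$ be a random sample of size $n$, and let $G$ be the complement of $H^*[X]$. Then $\alpha(G)\leq2$, and if $X$ is $b$-dense then $G$ has clique number at most $b$. Let $\varphi$ be the probability that $X$ is $b$-dense and $G$ has an odd connected pairing of size $s$. By Lemma \ref{lem:dense}, it suffices to show that $\varphi<\frac12$.

In both cases $2s\leq n\leq q^4$. A given set of $2s$ vertices over distinct points lies in $X$ with probability
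\[
k^{-2s}\frac{(n)_{2s}}{(q^4)_{2s}}=\Bigl(\frac{n}{q^4k}\Bigr)^{2s}e^{-\gamma s},
\]
where this equation defines $\gamma\geq0$. Each odd connected pairing of size $s$ in a $b$-dense sample gives $s!\geq(s/e)^s$ members of $\cP(s,b)$. If $s$ and $\beta$ satisfy the hypotheses of Lemma \ref{lem:count}, Markov's inequality therefore gives $\varphi\leq e^{\kappa s}$, where
\begin{equation}\label{eq:kappa}
\kappa=\log\frac{n^2}{sq^4}+2.16+\Bigl(\beta+\frac{\beta^2}4\Bigr)+\frac Ts(\log\Lambda-1.6)-\gamma.
\end{equation}

In case (a), we have $\Lambda=27$ and $1/p<1026.01$, so $T<7.68\cdot10^8<s$. Since $\Lambda b/(s-T/2)<540/596$, we may take $\beta=0.91$. Then
\[
\log\frac{n^2}{sq^4}<\log0.0594<-2.82,\qquad\beta+\frac{\beta^2}4<1.12,\qquad\frac Ts(\log\Lambda-1.6)<0.784\cdot1.696<1.33.
\]
To estimate $\gamma$, note that $2s=0.98n$. Comparing the sum with an integral,
\[
\sum_{j<2s}\log\Bigl(1-\frac jn\Bigr)\leq4+n\int_0^{0.98}\log(1-x)\,dx=4-n(0.98-0.02\log50)<-1.84s.
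\]
Also
\[
-\sum_{j<2s}\log\Bigl(1-\frac j{q^4}\Bigr)\leq\frac{2s^2}{q^4-2s}<0.03s.
\]
Thus $\gamma>1.81$, and $\kappa<-2.82+2.16+1.12+1.33-1.81=-0.02$.

In case (b), we have $\Lambda\leq4.33\log q$ and $1/p\leq2.004q$, so $T\leq76q^2\log^2q\leq s$. Since $\Lambda b/(s-T/2)\leq43.3/42$, we may take $\beta=1.1$. Using only $\gamma\geq0$ in \eqref{eq:kappa}, we get
\[
\kappa\leq-\log(80\log^2q)+2.16+1.41+\log(4.33\log q)-1.6\leq2-\log(18\log q)<-1.
\]
In both cases $\varphi\leq e^{-0.02s}<\frac12$. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), take the graph in Theorem \ref{thm:random}(a). Its chromatic number is at least $n/2=10^9$. Since $n+s+b=3\cdot10^9$, Lemma \ref{lem:reduce} shows that it does not have $K_{10^9}$ as an odd minor. Adding a vertex adjacent to all others preserves $\alpha\leq2$, increases the chromatic number by one, and increases the order of the largest odd clique minor by at most one. This gives every $t\geq10^9$.

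For (b), let $q$ be the smallest power of two with $q^3\geq3t$. As $t\geq10^{15}$, we have $2^{14}\leq q<2.9t^{1/3}$ and $\log q\leq0.37\log t$. Let $b$ and $s$ be as in Theorem \ref{thm:random}(b). Using $\log t\leq(24/e)t^{1/24}$ and $\delta t^{1/4}>5000$, we obtain
\[
s+b+1\leq82q^2\log^2q\leq95t^{2/3}\log^2t\leq7500t^{3/4}\leq2\delta t.
\]
Let $G$ be an induced subgraph on $n'=\lceil(3-2\delta)t\rceil\leq q^3$ vertices of the graph in Theorem \ref{thm:random}(b). Then $s\leq t\leq n'/2$ and $n'+s+b\leq3t$. By Lemma \ref{lem:reduce}, $G$ does not have $K_t$ as an odd minor, while $\chi(G)\geq n'/2\geq(\frac32-\delta)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The number $s=11\cdot2^{-m}n+1$ is an integer not exceeding $n/2$. By Theorem \ref{thm:explicit-pairing}, $G_m$ has no odd connected pairing of size $s$. It therefore has no clique of size $s$, because pairing the vertices of such a clique with any $s$ other vertices would give one. If $G_m$ has $K_t$ as an odd minor, Lemma \ref{lem:reduce} with $b=s-1$ gives $3t\leq n+22\cdot2^{-m}n$. Hence $t<(\frac13+2^{3-m})n$.
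\end{proof}

\section{Properties of the host graph}\label{sec:host}

\subsection{A preparatory lemma}

Let $C$ be the adjacency matrix of the collinearity graph on $\F_q^4$. This is a Cayley graph of degree $(q-1)(q^2+1)$. If the kernel of a nonzero linear form contains $j$ members of $\cO$, then the corresponding character has eigenvalue $qj-(q^2+1)$. This equals $q-1$ or $q-1-q^2$. It follows that
\begin{equation}\label{eq:N}
N=2pJ+(q-1)I-C\quad\text{has all its eigenvalues in }\{0,q^2\}.
\end{equation}

For $u=(x,\sigma)$ and $u'=(x',\sigma')$ in $\Omega$, let $S(u,u')=\sigma_o\sigma'_o$ if $0\neq x-x'\in o\in\cO$, and let $S(u,u')=0$ otherwise. Then
\begin{equation}\label{eq:A}
2A(u,u')=C(x,x')-S(u,u').
\end{equation}
Let $E(u,u')$ be the indicator of $x=x'$. For a matrix $K$ indexed by $\Omega$ and pairs $z=(u,v)$, $z'=(u',v')$, write $K_1(z,z')=K(u,u')$ and $K_2(z,z')=K(v,v')$. Products of such functions are taken pointwise. In particular, $A_1A_2$ is the indicator of a conflict.

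\begin{lemma}\label{lem:schur}
Let $w:\Omega^2\to[0,1/M]$, and write $\langle f\rangle=\sum_{z,z'\in\Omega^2}w(z)w(z')f(z,z')$. Then
\[
\Bigl\langle(p-A_1)(p-A_2)+\frac{E_1+E_2}2\Bigr\rangle\geq-p^2M\sum_zw(z)^2-q^42^{-q}.
\]
\end{lemma}

\begin{proof}
Let $\rho=1/(q-1)$, and define
\[
\Delta(u,u')=\frac{q-1}2E(u,u')\prod_{o\in\cO}(1+\rho\sigma_o\sigma'_o),\qquad\Phi(u,u')=p-A(u,u')+\Delta(u,u').
\]
Write $\sigma_D=\prod_{o\in D}\sigma_o$ for $D\subseteq\cO$. Expanding the product and using \eqref{eq:A}, we find
\[
2\Phi(u,u')=N(x,x')+\sum_{o\in\cO}\mathbf 1[x-x'\in o]\,\sigma_o\sigma'_o+(q-1)E(u,u')\sum_{|D|\geq2}\rho^{|D|}\sigma_D\sigma'_D.
\]
Each term is positive semidefinite. So $\Phi$ and its tensor square are too, which gives $\langle\Phi_1\Phi_2\rangle\geq0$. Since $A$ and $\Delta$ have nonnegative entries, it follows that
\begin{equation}\label{eq:schur}
0\leq\langle(p-A_1)(p-A_2)\rangle+p\langle\Delta_1\rangle+p\langle\Delta_2\rangle+\langle\Delta_1\Delta_2\rangle.
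\end{equation}
Every row of the symmetric matrix $\Delta$ sums to $(q-1)k/2=pq^2k$, so this is its operator norm. Hence $\langle\Delta_1\Delta_2\rangle\leq p^2M\sum_zw(z)^2$.

To bound $\langle\Delta_1\rangle$, put $f_x(\sigma)=k\sum_{v\in\Omega}w((x,\sigma),v)$. Then $0\leq f_x\leq k|\Omega|/M=1$. Let $\mu_x$ be the mean of $f_x$, so that $\langle E_1\rangle=\sum_x\mu_x^2$. The hypercontractive inequality (see \cite[Chapter 9]{OD}) states that $\sum_D\rho^{|D|}\widehat f(D)^2\leq\|f\|_{1+\rho}^2$ for every real function $f$ on a discrete cube with the uniform probability measure. Therefore
\[
p\langle\Delta_1\rangle=\frac{p(q-1)}2\sum_x\sum_D\rho^{|D|}\widehat{f_x}(D)^2\leq\frac14\sum_x\mu_x^{2-2/q}.
\]
We have $\mu^{2-2/q}\leq2\mu^2$ if $\mu\geq2^{-q/2}$, and $\mu^{2-2/q}\leq2^{1-q}$ otherwise. Thus $p\langle\Delta_1\rangle\leq\frac12\langle E_1\rangle+\frac12q^42^{-q}$. The same argument applies to $\Delta_2$, and substituting into \eqref{eq:schur} proves the lemma.
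\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}

We may assume that $\cP(s,b)$ is nonempty. Let $(Z_1,\dots,Z_s)$ be a uniformly random member of it, and for $0\leq i<s$ set
\[
y_i=\Ent(Z_{i+1}\mid Z_1,\dots,Z_i)-\log M+0.86.
\]
Then $y_0\leq4\log q+0.86\leq\Lambda$. The sequence $(Z_j)$ is exchangeable, so $y_i-y_{i+1}$ is the mutual information of $Z_{i+1}$ and $Z_{i+2}$ given $Z_1,\dots,Z_i$. In particular $y_{i+1}\leq y_i$. Let $c=\beta+\beta^2/4+0.02$. Our main task is to prove that
\begin{equation}\label{eq:drop}
T(y_i-y_{i+1})\geq2x(y_i-c)-x^2\qquad\text{whenever }0\leq i\leq T/2\text{ and }2\leq x\leq\Lambda.
\end{equation}

Fix such $i$ and $x$, and condition on an outcome of $Z_1,\dots,Z_i$. Let $\pi$ be the conditional law of $(Z_{i+1},Z_{i+2})$, let $\nu$ be its common marginal, and let $\mathcal I$ be its mutual information. Define
\[
w(z)=\min\Bigl\{\nu(z),\frac2{\Lambda M}\Bigr\},\qquad g(z)=\frac{w(z)}{\nu(z)},\qquad\eta=\sum_zw(z),
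\]
where $g(z)=0$ if $\nu(z)=0$.

\medskip\noindent\emph{Step 1: edges on one side.}
Apply \eqref{eq:dense} with weight $g(Z_j)$ on the first entry of $Z_j$ for each $j>i$, and weight zero elsewhere. With $\ell=s-i$, the total weight $W$ has conditional mean $\ell\eta$. Taking expectations and using exchangeability and $\bE W^2\geq(\bE W)^2$, we get
\[
\ell(\ell-1)\,\bE_\pi[g(z)g(z')A_1]\geq p(\ell^2\eta^2-b\ell\eta).
\]
The same holds for $A_2$. The left side is nonnegative and $b/\ell\leq\beta/\Lambda$, so
\begin{equation}\label{eq:oneside}
\bE_\pi[g(z)g(z')(A_1+A_2)]\geq2p(\eta^2-\beta\eta/\Lambda).
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound on the mutual information.}
Let $\tau\geq0$ be a function which is positive on the support of $\pi$. Applying $\log a\leq a-1$ to $a=\tau(z,z')\nu(z)\nu(z')/\pi(z,z')$ and averaging over $\pi$ gives
\begin{equation}\label{eq:var}
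\mathcal I\geq\bE_\pi\log\tau-\bE_{\nu\times\nu}(\tau-1).
\end{equation}
We take $\tau=1+g(z)g(z')f(z,z')$, where
\[
f=\begin{cases}-1&\text{if }A_1A_2=1\text{ or }E_1+E_2>0,\\ p(A_1+A_2)&\text{otherwise.}\end{cases}
\]
By the definition of $\cP(s,b)$, the first case never occurs on the support of $\pi$. There $A_1+A_2\leq1$, so concavity gives $\log\tau\geq\log(1+p)\,g(z)g(z')(A_1+A_2)$. By \eqref{eq:oneside} and $p-p^2/2\leq\log(1+p)\leq p$,
\[
\bE_\pi\log\tau\geq p^2\bigl((2-p)\eta^2-2\beta\eta/\Lambda\bigr).
\]
Since $A_1A_2=1$ forces $E_1=E_2=0$, we have
\[
f\leq p(A_1+A_2)-A_1A_2-\frac{E_1+E_2}2=p^2-(p-A_1)(p-A_2)-\frac{E_1+E_2}2
\]
everywhere. Lemma \ref{lem:schur} therefore yields
\[
\bE_{\nu\times\nu}(\tau-1)=\langle f\rangle\leq p^2\eta^2+p^2M\sum_zw(z)^2+q^42^{-q}.
\]
Put $Y=\Lambda\eta$ and $R=\Lambda^2M\sum_zw(z)^2$. Multiplying \eqref{eq:var} by $T$, we obtain
\[
T\mathcal I\geq(1-p)Y^2-2\beta Y-R-Tq^42^{-q}.
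\]

We now make this bound linear in $Y$. We have $(1-p)Y^2\geq2(x+\beta)Y-(x+\beta)^2/(1-p)$. As $x\geq2$, we also have $R\leq xR/2$ and $\beta^2\leq x\beta^2/2$. Finally, $\beta\leq2\leq x\leq\Lambda$ and $q\geq512$ give
\[
\frac p{1-p}(x+\beta)^2+Tq^42^{-q}\leq\frac{\Lambda+6}{2q}\,x+0.001\leq0.04x.
\]
Together these inequalities show that
\begin{equation}\label{eq:info}
T\mathcal I\geq2x(Y-R/4-c)-x^2.
\end{equation}

\medskip\noindent\emph{Step 3: comparison with the entropy.}
We claim that for every $a\geq0$, with $a'=\min\{a,2/\Lambda\}$,
\begin{equation}\label{eq:point}
a(1-\log a)\leq\Lambda a'-(\Lambda a')^2/4+1.01e^{-\Lambda}.
\end{equation}
If $a\geq2/\Lambda$, then $\Lambda a'-(\Lambda a')^2/4=1$, which is the maximum of the left side. Otherwise $\Lambda a'-(\Lambda a')^2/4=\lambda a$, where $\lambda=\Lambda-\Lambda^2a/4\geq\Lambda/2$. If $a\geq e^{1-\Lambda/2}$, then $1-\log a\leq\Lambda/2\leq\lambda$ and we are done. If $a<e^{1-\Lambda/2}$, then $\lambda\geq\Lambda-0.001$ because $\Lambda\geq27$. In this case \eqref{eq:point} follows from the inequality $a(1-\log a)\leq\lambda a+e^{-\lambda}$, which holds for all real $\lambda$.

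Apply \eqref{eq:point} with $a=M\nu(z)$, so that $a'=Mw(z)$. Sum over the $q^4M$ pairs $z$ and divide by $M$. Since $q^4e^{-\Lambda}=2^{36}e^{-27}<0.13$, this gives
\[
\Ent(\nu)-\log M+0.86\leq Y-R/4.
\]
Substituting into \eqref{eq:info} and averaging over $Z_1,\dots,Z_i$ proves \eqref{eq:drop}.

\medskip\noindent\emph{Step 4: summation.}
Let $x_i=T/(i+T/\Lambda)$, so that $x_0=\Lambda$ and $x_{i+1}\geq x_i-x_i^2/T$. We show by induction that $y_i\leq c+\max\{x_i,2\}$. This holds for $i=0$. If $x_i<2$, the induction step follows from $y_{i+1}\leq y_i$. If $x_i\geq2$, then $i\leq T/2$, and \eqref{eq:drop} with $x=x_i$ gives
\[
y_{i+1}-c\leq\Bigl(1-\frac{2x_i}T\Bigr)(y_i-c)+\frac{x_i^2}T\leq x_i-\frac{x_i^2}T\leq x_{i+1}.
\]
Comparing with an integral,
\[
\sum_{i\geq0}\max\{x_i-2,0\}\leq\Lambda+T\Bigl(\log\frac\Lambda2-1+\frac2\Lambda\Bigr)\leq T(\log\Lambda-1.6).
\]
By the chain rule for entropy,
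\[
\log|\cP(s,b)|=\sum_{i<s}(y_i+\log M-0.86)\leq s(\log M+c+1.14)+T(\log\Lambda-1.6),
\]
which is the required bound. \qed

\section{Properties of the random sample}\label{sec:sample}

It remains to prove Lemma \ref{lem:dense}. We use two concentration inequalities of Tropp. The first is \cite[Theorem 2.2]{Tr1}, and its case $d=1$ is the Chernoff bound for hypergeometric variables. The second is \cite[Theorem 1.4]{Tr2}.

\begin{lemma}\label{lem:chernoff}
Take a finite family of positive semidefinite $d\times d$ matrices of norm at most $R$. Let $Y$ be the sum of $n$ of them, sampled uniformly without replacement. If $\lmax(\bE Y)\leq\mu\leq\theta$, then
\[
\mathbb P[\lmax(Y)\geq\theta]\leq d\exp\Bigl(-\frac{\theta\log(\theta/\mu)-\theta+\mu}R\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:bernstein}
Let $Y_j$ be finitely many independent symmetric $d\times d$ random matrices with $\bE Y_j=0$ and $\lmax(Y_j)\leq R$. If $\|\sum_j\bE Y_j^2\|\leq D$, then for all $\theta\geq0$,
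\[
\mathbb P\Bigl[\lmax\Bigl(\sum_jY_j\Bigr)\geq\theta\Bigr]\leq d\exp\Bigl(-\frac{\theta^2/2}{D+R\theta/3}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
A subscript $X$ denotes the principal submatrix on the sample. By \eqref{eq:N} and \eqref{eq:A},
\[
A_X=pJ+\tfrac12(q-1)I-\tfrac12(N_X+S_X).
\]
A function $g:X\to[0,1]$ satisfies $\sum g^2\leq\sum g$. So $X$ is $b$-dense provided that
\begin{equation}\label{eq:goal}
\lmax(N_X)+\lmax(S_X)\leq2pb.
\end{equation}

The diagonal entries of $N$ are at most $q$, so by \eqref{eq:N} its rank $d$ is at most $q^3$. Write $N$ as the Gram matrix of vectors $f_x\in\mathbb R^d$. Then $\|f_x\|^2\leq q$ and $\sum_xf_xf_x^{\mathsf T}=q^2I$. Moreover, $\lmax(N_X)$ is the largest eigenvalue of the sum of $f_xf_x^{\mathsf T}$ over the sampled points. Thus Lemma \ref{lem:chernoff} applies to it with $R=q$ and $\mu=n/q^2$.

Now condition on the sampled points. For a line $\ell$ containing $n_\ell\geq1$ of them, let $\sigma$ be the vector of their signs in the direction of $\ell$. Let $S_\ell$ equal $\sigma\sigma^{\mathsf T}-I$ on these points and zero elsewhere. Then $S_X=\sum_\ell S_\ell$. The summands have mean zero, and they are independent because each sign is used by only one line. We have $\lmax(S_\ell)\leq n_\ell$, and $\bE S_\ell^2$ is $n_\ell-1$ times the identity on the sampled points of $\ell$. So Lemma \ref{lem:bernstein} applies to $S_X$ with $d=n$ on the event
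\begin{equation}\label{eq:event}
\begin{gathered}
\text{each line contains at most $R$ sampled points, and}\\
\text{each point is collinear with at most $D$ sampled points.}
\end{gathered}
\end{equation}
The two counts in \eqref{eq:event} are hypergeometric, with means at most $n/q^3$ and $n/q$.

In case (a), Lemma \ref{lem:chernoff} with $\mu=7630$ and $\theta=24000$ shows that $\lmax(N_X)\geq24000$ with probability at most $2^{27}e^{-21.7}<0.1$. Take $R=100$ and $D=4\cdot10^6$ in \eqref{eq:event}. The two means are at most $15$ and $3906250$, so \eqref{eq:event} fails with probability at most $q^6e^{-80}+q^4e^{-1000}<0.1$. Given \eqref{eq:event}, Lemma \ref{lem:bernstein} shows that $\lmax(S_X)\geq14900$ with probability at most $ne^{-24.6}<0.1$. Since $24000+14900<38986<2pb$, inequality \eqref{eq:goal} holds with probability at least $0.7$.

In case (b), we have $\mu=q$ and $4\log q\geq e^2$. So $\lmax(N_X)\geq4q\log q$ with probability at most $q^3\cdot q^{-4}$. Take $R=q$ and $D=2q^2$. Then \eqref{eq:event} fails with probability at most $q^4(e/4)^{q^2}$. Given \eqref{eq:event}, we have $\lmax(S_X)\geq5q\log q$ with probability at most $q^3\cdot q^{-6}$. Since $9q\log q\leq2pb$, inequality \eqref{eq:goal} again holds with probability greater than $\frac12$.
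\end{proof}

\section{Concluding remarks}\label{sec:end}

Adding a vertex adjacent to all others shows that if Conjecture \ref{conj:odd} fails for $t$, then it fails for $t+1$. So there is a number $t_0$ such that the conjecture holds exactly when $t<t_0$. Theorem \ref{thm:main} gives $t_0\leq10^9$, and Guenin's announced result gives $t_0\geq6$. We have not been able to determine $t_0$, and we see no reason to think that our bound is close to it. Nor have we been able to prove or disprove Wood's conjecture that the factor $\frac32$ is optimal for all graphs.

The graphs $G_m$ are far larger than the random ones: their order is triply exponential in $m$, because each node of the forest needs its own scale. It would be interesting to have one construction with the advantages of both, namely explicit $n$-vertex graphs with independence number two and no odd connected pairing of size $n^{1-c}$, for some fixed $c>0$. It would also be interesting to prove either of our theorems for ordinary minors. Our arguments do not use that the two vertices of a pair are adjacent, and, as observed in \cite[Section 8]{KSSW}, an argument for ordinary minors has to use the connectivity of the trees.

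\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} \textbf{1} (1994), R12.

\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Cat} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} \textbf{26} (1979), 268--274.

\bibitem{Con} D. Conlon, A sequence of triangle-free pseudorandom graphs, \emph{Combin. Probab. Comput.} \textbf{26} (2017), 195--200.

\bibitem{Had} H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe, \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{88} (1943), 133--142.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718, 2025.

\bibitem{Hir} J. W. P. Hirschfeld, \emph{Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

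\bibitem{IS} F. Illingworth and R. Steiner, Disproof of the dominating Hadwiger conjecture, arXiv:2609.35361, 2026.

\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, 1995.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the odd Hadwiger conjecture, arXiv:2512.20392, 2025.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} \textbf{199} (2024), 919--941.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proceedings of SODA 2012}, 373--387.

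\bibitem{Tr1} J. A. Tropp, Improved analysis of the subsampled randomized Hadamard transform, \emph{Adv. Adapt. Data Anal.} \textbf{3} (2011), 115--126.

\bibitem{Tr2} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

\bibitem{Wood} D. R. Wood, Hadwiger's Conjecture and chordal partitions, arXiv:2612.31855, 2026.

\end{thebibliography}

\end{document}
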